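\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\textsf{Measures of context-free sets in free groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill $\square$\medskip}
\begin{document}

\maketitle

\section{How large can a context-free set be, and how small?}

\subsection{Motivation}

Borovik, Myasnikov and Remeslennikov \cite{BMR} sorted the subsets of a
free group into four types: thick, sparse, of intermediate density, and
singular. Their main result on regular sets is a dichotomy: only the
first two types occur \cite[Corollary~3.4]{BMR}. A sparse regular set is
in fact exponentially small. This theory was developed in \cite{FMR,FR},
and most recently by Carvalho \cite{Car}, who describes the rational
subsets of positive density.

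Many sets of interest in group theory are context-free without being
regular. If the grammar is unambiguous, the generating function is
algebraic, and much is known. The density is an algebraic number
\cite{Ber}. By a theorem of Banderier and Drmota \cite{BD}, the number of
words of length $k$ behaves along arithmetic progressions like
$CA^kk^{\kappa}$, where $\kappa\geqslant -3/2$ is a dyadic rational.
For ambiguous grammars these methods are not available. One knows that
growth is polynomial or exponential \cite{BrG,Inc}, that the density may
be transcendental \cite{Kemp}, and that existence of the natural density
is undecidable \cite{Koz}; see also \cite{Sin}.

We extend the dichotomy to \emph{all} context-free sets, with the optimal
exponent: such a set is either exponentially small or, on average, has
relative size at least $ck^{-3/2}$ in the sphere of radius $k$. The same
method determines the amenable groups with multiple context-free word
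problem. We then show that the remaining features of the regular and
unambiguous cases disappear. Context-free sets can be singular, and their
densities and exponents are restricted only by computability.

\subsection{Measures and frequencies}

Let $F=F(X)$ be free of rank $m\geqslant 2$, and put $d=2m-1$. Subsets of
$F$ are treated as languages of reduced words. For $R\subseteq F$, let
$f_k=f_k(R)$ be the proportion of reduced words of length $k$ that lie
in $R$. As in \cite{BMR}, put
$$
\mu_s(R)=s\sum_{k\geqslant 0}f_k(1-s)^k,\qquad
\gamma(R)=\limsup f_k^{1/k}.
$$
The \emph{Cesaro density} $\mu_0(R)$ is the limit of $\mu_s(R)$ as
$s\to0^+$. It exists exactly when $(f_1+\cdots+f_n)/n$ converges, and the
two limits agree. The set $R$ is \emph{singular} if $\mu_0(R)$ does not
exist, \emph{thick} if $\mu_0(R)>0$, and \emph{sparse} if
$\sum f_k<\infty$. It is \emph{exponentially negligible} if
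$\gamma(R)<1$. It is \emph{polynomially negligible} if
$\sum k^jf_k<\infty$ for every $j$; this is the notion of \cite{BMR}
for the standard measure $ds$.

\subsection{A gap in the scale of sizes}

Our first theorem holds at every growth rate and over every alphabet.
Multiple context-free grammars are recalled in Section~\ref{se:mcf}.

\begin{theorem}\label{th:gap}
Let $L$ be an infinite language with $a_k$ words of length $k$, and let
$\rho$ be the radius of convergence of $\sum a_kz^k$. In {\rm (a)--(c)}
below, the inequality holds for some $c>0$ and all large $n$.
\begin{itemize}
\item[{\rm (a)}] If $L$ is context-free, then
$\sum_{k\leqslant n}k\,a_k\rho^k\geqslant c\sqrt n$.
\item[{\rm (b)}] If $L$ is linear context-free, then
$\sum_{k\leqslant n}k\,a_k\rho^k\geqslant cn$.
\item[{\rm (c)}] If $L$ is regular, then
$\sum_{k\leqslant n}a_k\rho^k\geqslant cn$.
\item[{\rm (d)}] If $L$ is multiple context-free of dimension $q$, then
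$\sum_k k^{2q-1}a_k\rho^k=\infty$.
\end{itemize}
\end{theorem}

If $R\subseteq F$ and $\gamma(R)=1$, then $\rho=1/d$ and
$f_k=\frac{d}{2m}a_k\rho^k$ for $k\geqslant1$. Since a regular set has a
Cesaro density, part (c) is the dichotomy of \cite{BMR}. The other parts
give the following extensions of it.

\begin{corollary}\label{cor:gap}
Let $R\subseteq F$.
\begin{itemize}
\item[{\rm (a)}] If $R$ is context-free, then either $R$ is exponentially
negligible, or $\sum_{k\leqslant n}kf_k\geqslant c\sqrt n$ for some $c>0$
and all large $n$. In the second case $\limsup k^{3/2}f_k>0$.
\item[{\rm (b)}] If $R$ is linear context-free and sparse, then it is
exponentially negligible.
\item[{\rm (c)}] If $R$ is multiple context-free and polynomially
negligible, then it is exponentially negligible.
\end{itemize}
\end{corollary}

For (b), note that $\sum f_k<\infty$ forces $\sum_{k\leqslant n}kf_k=o(n)$.
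Part (c) is a converse to \cite[Corollary~1.6]{BMR}. Example~3 below is
a context-free set with $f_k\asymp k^{-3/2}$. Thus (a) is sharp, and
linearity cannot be dropped from (b).

\begin{quote}
{\small {\bf Example 1.} There are $\sim\frac{2}{\sqrt\pi}12^kk^{-5/2}$
rooted planar maps with $k$ edges. By \cite{BD}, this is not the counting
sequence of an unambiguous context-free language. By
Theorem~\ref{th:gap}(a), it is not the counting sequence of any
context-free language.}
\end{quote}

\subsection{Sets with prescribed frequencies}

Call a measurable function $h:[1,\infty)\to(0,1]$ \emph{admissible of
index $\alpha$} if
\begin{itemize}
\item $h(\lambda x)/h(x)\to\lambda^{-\alpha}$ as $x\to\infty$, for every
$\lambda>0$; and
\item some algorithm, given $k$ in binary, outputs in time polynomial in
$\log k$ a rational number $\eta_k$ with $\eta_k-\log h(e^k)\to0$.
\end{itemize}

\begin{theorem}\label{th:univ}
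If $h$ is admissible of index $\alpha\in[0,1)$, then there is a
context-free set $R\subseteq F$ with
$$
f_k(R)\sim h(k)\quad(k\to\infty),\qquad
\mu_s(R)\sim\Gamma(1-\alpha)\,h(1/s)\quad(s\to0^+).
$$
\end{theorem}

A real number is \emph{limit computable} if it is the limit of a
computable sequence of rationals. No rate of convergence is required.

\begin{corollary}\label{cor:univ}
\begin{itemize}
\item[{\rm (a)}] There is a singular context-free set $R$, with
$\liminf\mu_s(R)=0$ and $\limsup\mu_s(R)=1$ as $s\to0^+$.
\item[{\rm (b)}] The Cesaro densities of context-free sets are exactly
the limit computable numbers in $[0,1]$. Each of them occurs as
$\lim f_k(R)$.
\item[{\rm (c)}] The numbers $\lim_{s\to0^+}\log\mu_s(R)/\log s$, over
the non-empty context-free sets for which this limit exists, are exactly
the limit computable numbers in $[0,1]$.
\end{itemize}
\end{corollary}

\begin{quote}
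{\small {\bf Example 2.} Some context-free set has $f_k\sim k^{-1/3}$,
which is impossible for an unambiguous grammar \cite{BD}. Another has
$f_k\sim1/\log\log k$.}
\end{quote}

Two questions are left open. The bound in Theorem~\ref{th:gap}(a) is a
bound on partial sums; we do not prove that
$a_k\rho^k\geqslant ck^{-3/2}$ for every $k$ in some arithmetic
progression. Also, for $f_k\asymp k^{-\alpha}$, our theorems treat
$\alpha<1$ and $\alpha\geqslant3/2$, but do not determine which $\alpha$
in between occur.

\section{Small context-free sets}

The proof of Theorem~\ref{th:gap} adapts two ideas from statistical
mechanics. One is the tree-graph inequality of Aizenman and Newman
\cite{AN}, whose counterpart for lattice trees appears in \cite{BFG}.
The other is a finite-size criterion in the spirit of Simon \cite{Sim}.
We count words, never derivations, so ambiguity does no harm.

\subsection{Truncated moments}

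Let $c_k\geqslant0$, and suppose that $\sum c_kz^k$ has radius of
convergence $\rho\in(0,\infty)$. Put
$$
M_j(n,z)=1+\sum_{k=1}^nk^jc_kz^k .
$$

\begin{lemma}\label{lm:boot}
Suppose that, for some $j\geqslant0$, $r\geqslant1$ and $C>0$,
$$
M_{j+1}(n,z)\leqslant C\,M_j(n,z)^{r+1}
\qquad\mbox{for all $n$ and all $z\in[\rho/2,2\rho]$.}
$$
Then $2^{r+1}C\,M_j(n,\rho)^r\geqslant n$ for all large $n$.
\end{lemma}

\paragraph{Proof.} Take $n$ so large that
$\sum_{k>n}k^jc_k(\rho/2)^k<1$, and assume that the conclusion fails for
$n$. As $M_j(n,z)$ is a polynomial in $z$, there is
$z_1\in(\rho,2\rho]$ such that $B=M_j(n,z_1)$ still satisfies
$2^{r+1}CB^r<n$.

Fix $N>n$ and put $\varphi(z)=M_j(N,z)$. For $z\in[\rho/2,z_1]$,
$$
\varphi(z)\leqslant B+\frac1nM_{j+1}(N,z)
\leqslant B+\frac Cn\varphi(z)^{r+1}.
$$
This excludes the value $\varphi(z)=2B$. Since
$\varphi(\rho/2)<B+1\leqslant2B$, continuity gives $\varphi(z_1)<2B$.
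The bound does not depend on $N$, so $\sum c_kz_1^k$ converges. This
contradicts $z_1>\rho$. \qed

\subsection{Context-free, linear and regular grammars}

We prove parts (a)--(c) of Theorem~\ref{th:gap}. Discard the empty word,
and generate $L$ by a grammar in which every non-terminal occurs in a
derivation of some word of $L$. We may assume that, apart from rules
$Z\to x$ with $x$ a letter, the rules have the forms
$$
\mbox{(a) }Z\to Z'Z'';\qquad
\mbox{(b) }Z\to xZ',\ Z\to Z'x;\qquad
\mbox{(c) }Z\to xZ'.
$$
Let $L_Y$ be the language derived from the non-terminal $Y$, and let
$y_Y$ be a shortest word in it. Let $c_k$ count the pairs $(Y,w)$ with
$w\in L_Y$ and $|w|=k$. Fix one derivation tree for each such pair.

For each $Y$ there are words $u,v$ with $uL_Yv\subseteq L$. Writing
$l_Y=|uv|$, we obtain
$$
a_k\leqslant c_k\leqslant\sum_Ya_{k+l_Y}.
$$
Hence $\sum c_kz^k$ also has radius $\rho$, and it suffices to prove the
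three inequalities for $c_k$. Below, $z\in[\rho/2,2\rho]$ and
$M_j=M_j(n,z)$, and constants $C$ do not depend on $n$ or $z$. Notice
that $M_1-1$ is the total weight $z^{|w|}$ of the pairs $(Y,w)$ with
$|w|\leqslant n$ and one marked letter.

\paragraph{Proof of (a).} Take $(Y,w)$ with $|w|\leqslant n$ and mark two
distinct letters of $w$. Let $Z\to Z'Z''$ be the rule at their last
common ancestor in the tree. Then $w=uw'w''v$, where
$Y\Rightarrow^*uZv$, and each of $w'\in L_{Z'}$, $w''\in L_{Z''}$
contains one mark. Record the rule and the three singly marked pairs
$$
(Y,\,uy_Zv),\qquad(Z',w'),\qquad(Z'',w''),
$$
where the first is marked at the first letter of $y_Z$. This record
determines $Y$, $w$ and both marks. All three words have length at most
$n$, because $|y_Z|\leqslant|w'w''|$, and their lengths add up to
$|w|+|y_Z|$. Therefore
$$
\sum_{k\leqslant n}\binom k2c_kz^k\leqslant CM_1^3 .
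$$
As $k^2=2\binom k2+k$ and $M_1\geqslant1$, we get $M_2\leqslant CM_1^3$.
Apply Lemma~\ref{lm:boot} with $j=1$, $r=2$. \qed

\paragraph{Proof of (b).} Mark two distinct letters again. The first
rule that produces one of them is $Z\to xZ'$ or $Z\to Z'x$, applied after
$Y\Rightarrow^*uZv$. The word $w'$ derived from $Z'$ contains the other
mark. Recording the rule and the singly marked pairs $(Y,uy_Zv)$ and
$(Z',w')$ gives $M_2\leqslant CM_1^2$. Apply the lemma with $j=r=1$. \qed

\paragraph{Proof of (c).} Mark one letter. Then $w=uw'$, where
$Y\Rightarrow^*uZ$ and $w'\in L_Z$ begins at the mark. The unmarked pairs
$(Y,uy_Z)$ and $(Z,w')$ determine the marked word. Hence
$M_1\leqslant CM_0^2$, and the lemma applies with $j=0$, $r=1$. \qed

\subsection{Multiple context-free grammars}\label{se:mcf}

In a multiple context-free grammar of dimension $q$, each non-terminal
$Y$ derives a set $L_Y$ of tuples of words. The number of components
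depends only on $Y$, is at most $q$, and equals $1$ for the start symbol.
A rule builds a tuple by concatenating fixed letters and the components
of finitely many tuples already derived. Without raising $q$, one may
assume that a rule uses each of these components exactly once
\cite[Lemma~2.2]{SMFK}. We again remove useless non-terminals. The length
of a tuple is the sum of the lengths of its components.

\paragraph{Proof of Theorem~\ref{th:gap}(d).} Define $c_k$, $y_Y$ and the
fixed derivation trees as before, with tuples in place of words. A
\emph{context} from $Y$ to $Z$ is the value of a derivation tree with
root $Y$ and one unexpanded leaf $Z$. It is a tuple of words in the
letters and in variables for the components of $Z$, each variable
occurring once. Its length is the number of its letters.

Insert a tuple from $L_Y$ into a fixed context from the start symbol to
$Y$. The tuple can be recovered from the resulting word and the lengths
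of its components. Hence, for $k\geqslant1$ and suitable constants $l_Y$,
\begin{equation}\label{eq:mcf}
a_k\leqslant c_k\leqslant(k+1)^{q-1}\sum_Ya_{k+l_Y},
\end{equation}
and $\sum c_kz^k$ has radius $\rho$.

Filling a context from $Y$ to $Z$ with $y_Z$ gives a tuple in $L_Y$, of
length $k$ say. The context is determined by $Z$, this tuple, and the
places and order of the inserted components. For the places and order
there are at most $q!(k+q)^q$ choices. So the contexts whose filled length
is at most $n$ have total weight at most $CM_q$.

Now take a pair $(Y,w)$ of length at most $n$ and put $q+1$ labelled marks
on its letters, allowing repetitions. The total weight of such objects is
$M_{q+1}-1$. Call a vertex of the tree \emph{special} if its rule produces
a marked letter, or if it is the last common ancestor of two vertices
that do. There are at most $2q+1$ special vertices, and they are closed
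under taking last common ancestors.

They cut the tree into one piece above the top special vertex, and one
piece for each child of a special vertex. Each piece is either a complete
derivation tree or yields a context, possibly trivial. Every piece has
length at most $n$ after filling, since the tuples $y_Z$ are shortest.
The number of pieces is at most $r+1$, where $r\geqslant1$ depends only on
the grammar. The marked pair is determined by the values of the pieces
and a bounded amount of further data: the rules at the special vertices,
the places of the marks in these rules, and the way the pieces are
attached. Thus $M_{q+1}\leqslant CM_q^{r+1}$. Lemma~\ref{lm:boot} gives
$\sum k^qc_k\rho^k=\infty$, and (\ref{eq:mcf}) completes the proof. \qed

\subsection{Normal subgroups with amenable factor groups}

The \emph{word problem} of $G=F/N$ is the set of all words in $X^{\pm1}$,
reduced or not, that represent $1$ in $G$. Gilman, Kropholler and
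Schleimer \cite{GKS}, using a theorem of Ho \cite{Ho} on $\mathbb Z^n$,
proved that a finitely generated virtually nilpotent group has multiple
context-free word problem if and only if it is virtually abelian. We can
replace virtual nilpotence by amenability.

\begin{theorem}\label{th:amen}
A finitely generated amenable group has multiple context-free word
problem if and only if it is virtually abelian.
\end{theorem}

\paragraph{Proof.} By the result just quoted, we only have to show that
an amenable group $G$ with such a word problem is virtually nilpotent.
The word problem contains $(2m)^kp_k$ words of length $k$, where $p_k$ is
the return probability of the simple random walk on $G$. Kesten's
criterion \cite{Kes} says that $\limsup p_k^{1/k}=1$ for amenable $G$.
Hence $\rho=1/(2m)$, and Theorem~\ref{th:gap}(d) gives
$\sum k^{2q-1}p_k=\infty$ for some $q$. But by the theorems of Gromov and
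Varopoulos, a group that is not virtually nilpotent has $p_k=O(k^{-j})$
for every $j$ \cite[Chapter~VI]{VSC}. \qed

\section{Context-free sets with prescribed frequencies}

The plan for Theorem~\ref{th:univ} is as follows. From one random word we
extract two independent words $u$ and $v$, with $v$ much longer. Certain
rare blocks of $u$ encode computations. A pushdown automaton cannot
verify such a block, but it can verify that a block is \emph{not} of this
kind. Every block which it fails to dismiss goes on the stack, and can
be removed only when a still rarer block turns up in $v$. The
computations thereby control the probability of acceptance.

\subsection{Splitting a random word}\label{se:split}

A \emph{word of parameter $s$} over an alphabet $A$ is a random word with
distribution $\nu_s(w)=s\,((1-s)/|A|)^{|w|}$. Fix an alphabet $\Sigma$ of
$d$ letters. For $L\subseteq\Sigma^*$ put $f_k(L)=|L\cap\Sigma^k|/d^k$.

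In a reduced word, each letter after the first is one of $d$ letters
allowed by its predecessor. Naming these choices by the elements of
$\Sigma$ defines a finite-state map $F\smallsetminus\{1\}\to\Sigma^*$.
The preimage $R$ of a context-free language $L$ is context-free, and
\begin{equation}\label{eq:code}
f_{k+1}(R)=f_k(L),\qquad\mu_s(R)=(1-s)\nu_s(L).
\end{equation}
We may therefore work in $\Sigma^*$.

To \emph{group} a word by $g$ is to read it as a word over $\Sigma^g$,
dropping an incomplete last group. This turns parameter $s$ into
$1-(1-s)^g$.

To \emph{split} a word, first group it by $2$, and view each pair as a
step together with a label. One letter $\uparrow$ of $\Sigma$ stands for
the step $+1$, another letter $\downarrow$ for $-1$, and the remaining
$d-2$ letters for $0$. Let $D$ be the context-free set of words over
$\Sigma^2$ whose path stays non-negative and ends at $0$. The classical
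decomposition of a path by first passages and last exits writes each word
uniquely as
\begin{equation}\label{eq:fact}
D_0(\downarrow,u_1)D_1\cdots(\downarrow,u_i)D_i\,
(\uparrow,v_1)D_{i+1}\cdots(\uparrow,v_j)D_{i+j},\qquad D_l\in D.
\end{equation}
The result of splitting is the pair $u=u_1\cdots u_i$, $v=v_1\cdots v_j$.

Call a condition on a tuple of words \emph{context-free} if the words
$w_1\#\cdots\#w_r$ satisfying it form a context-free language.

\begin{lemma}\label{lm:split}
Splitting a word of parameter $s$ gives two independent words of
parameter $\theta(s)$, where $\theta$ is continuous and
$\theta(s)\sim\sqrt{2ds}$ as $s\to0^+$. If one component of a tuple is
grouped or split, then a context-free condition on the new tuple is a
context-free condition on the old one.
\end{lemma}

\paragraph{Proof.} Put $z=(1-s)^2$, $D(z)=\sum_{w\in D}(z/d^2)^{|w|}$ and
$y=zD(z)/d$. By (\ref{eq:fact}), the pair $(u,v)$ has probability
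$(1-z)D(z)(y/d)^{|u|+|v|}$. So $u$ and $v$ are independent, of parameter
$\theta=1-y$. Decomposing a word of $D$ according to its first step gives
$y=\frac zd(1+(d-2)y+y^2)$, that is,
$$
\theta^2=d(1-\theta)(1-z)/z.
$$
This yields the asymptotics of $\theta$.

Undoing a grouping is a rational transduction. To undo a splitting, tag
the symbols of $u\#v$ by a finite-state map, and substitute
$D(\downarrow,x)$ for a letter $x$ of $u$, $D$ for the sign $\#$, and
$(\uparrow,x)D$ for a letter $x$ of $v$. Then undo the grouping by $2$.
These operations preserve context-free languages. \qed

Let $S_n$ be the random walk with the steps above. By the ballot theorem
\cite{Tak}, the probability that $S_1,\ldots,S_{n+1}$ are positive and
$S_{n+1}=l+1$ equals $\frac{l+1}{n+1}P(S_{n+1}=l+1)$. Removing the first
step, we find that a path of $n$ steps has $i=0$ and $j=l$ in
(\ref{eq:fact}) with probability
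\begin{equation}\label{eq:ballot}
\frac{d\,(l+1)}{n+1}\,P(S_{n+1}=l+1).
\end{equation}
By (\ref{eq:fact}), every other choice of $(i,j)$ with $i+j=l$ has the
same probability.

\begin{quote}
{\small {\bf Example 3.} Let $L\subseteq\Sigma^*$ consist of the words
whose letters, read as steps, give a non-negative path ending at $0$.
Formula (\ref{eq:ballot}) with $l=0$ and the local limit theorem show
that $f_k(L)\asymp k^{-3/2}$. The corresponding subset of $F$ is
context-free and sparse, and has $\gamma=1$.}
\end{quote}

\subsection{Claims and payments}

Let $A$ and $B$ be alphabets with $a$ and $b$ letters, each containing a
separator $\$$. Suppose that $A$ has two more letters $\sigma,\tau$, and
that $B$ has one more letter $\star$. The \emph{blocks} of the word
$x_1\$\cdots x_k\$x_{k+1}$, where no $x_l$ contains $\$$, are
$x_1,\ldots,x_k$.

Fix a set $K\subseteq(A\smallsetminus\{\$\})^*$ with context-free
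complement, and call its elements \emph{claims}. A \emph{payment} for a
block $x$ is any word obtained by reversing $x$, replacing each $\sigma$
by $\star$, replacing each $\tau$ by an arbitrary letter of
$B\smallsetminus\{\$\}$, and erasing all other letters. A pair
$(u,v)\in A^*\times B^*$ is \emph{solvent} if some subsequence of the
blocks of $v$ consists of payments for all the claims among the blocks
of $u$, taken in reverse order.

If $x$ contains $i(x)$ letters $\sigma$ and $j(x)$ letters $\tau$, put
$$
r(x)=b^{-i(x)-1}(1-1/b)^{j(x)}.
$$

\begin{lemma}\label{lm:pay}
Solvency is a context-free condition. If $u$ and $v$ are independent, of
parameters $p$ and $q$, then $(u,v)$ is solvent with probability
$1/(1+\Psi/\hat p)$, where
$$
\hat p=\frac{ap}{1+(a-1)p},\qquad\hat q=\frac{bq}{1+(b-1)q},
$$
$$
\Psi=\sum_{x\in K}
\frac{((1-p)/a)^{|x|+1}}{1+(1-q)^{i(x)+j(x)+1}\,r(x)/\hat q}\,.
$$
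\end{lemma}

\paragraph{Proof.} For each block of $u$, a pushdown automaton chooses
between two actions. Either it verifies that the block is not in $K$,
working above a temporary bottom marker and clearing its workspace
afterwards, or it pushes the block and a separator. For each block of
$v$, it either skips the block, or checks that it is a payment for the
top stored block, which it pops. It accepts with no stored blocks left.
Every claim has to be stored, and storing other blocks never helps. So
exactly the solvent pairs are accepted.

The word $u$ is produced in independent rounds. A round yields the block
$x$ with probability $\pi(x)=((1-p)/a)^{|x|+1}$, and ends the word with
probability $1-\sum_x\pi(x)=\hat p$. Similarly, a round of $v$ ends the
word with probability $\hat q$, and yields a payment for $x$ with
probability $r'(x)=(1-q)^{i(x)+j(x)+1}r(x)$.

The pair is solvent exactly when the greedy procedure, which always uses
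the first available payment, succeeds. Given that the previous claims
have been paid, it pays $x$ with probability
$\omega(x)=r'(x)/(r'(x)+\hat q)$. Put $\omega(x)=1$ for $x\notin K$. The
probability of solvency is
$$
\hat p\sum_{k\geqslant0}\Big(\sum_x\pi(x)\omega(x)\Big)^k
=\frac{\hat p}{\hat p+\sum_{x\in K}\pi(x)(1-\omega(x))},
$$
and the sum in the denominator is $\Psi$. \qed

Our claims will come from the following variant of a construction of Book
and Greibach \cite{BG}.

\begin{lemma}\label{lm:cert}
Let $E\subseteq\Lambda^+$ be decided in linear time by a deterministic
multitape Turing machine. There are an alphabet $\Delta$, disjoint from
$\Lambda$, and words $c(\xi)\in\Delta^{|\xi|}$, $\xi\in E$, such that
$\{\xi\,c(\xi)\mid\xi\in E\}$ has context-free complement.
\end{lemma}

\paragraph{Proof.} Replace the machine by a deterministic machine with
finitely many stacks, which starts with $\xi$ on the first stack, last
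letter on top, and runs for at most $C|\xi|$ steps. Let $c(\xi)$ be the
list of its moves, completed by idle moves after halting to $C|\xi|$
moves, and packed $C$ moves to a letter.

A word $\xi c\in\Lambda^+\Delta^+$ belongs to our set exactly when
$|c|=|\xi|$, the states in $c$ fit together from the initial state to an
accepting one, and, for each stack, the top symbols named in the moves
are the true ones. Each of these finitely many conditions is checked by a
deterministic pushdown automaton. The complement is therefore a finite
union of context-free languages. \qed

\subsection{Proof of Theorem~\ref{th:univ}}

\paragraph{The language.} If $\alpha=0$, put $J=1$ and $\ell=0$.
Otherwise put $\ell=\lceil2^{J+2}\alpha\rceil-1$, with $J\geqslant1$ so
large that $\ell\leqslant2^{J+2}-6$; this is possible since $\alpha<1$.
Put
$$
\delta=2^J\alpha-\ell/4\in[0,1/4],\qquad\beta=1/2-\delta\in[1/4,1/2].
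$$
Note that $\delta>0$ unless $\alpha=0$.

Let $\theta_j\sim(2d)^{1-2^{-j}}s^{2^{-j}}$ be the $j$-th iterate of
$\theta$. Starting from a word of parameter $s$, perform $J$ rounds of
splitting, to get $2^J$ independent words of parameter $\theta_J$. Call
the second of them $v'$. Split the first, and call its first half $u'$.
Split all words other than $u'$ and $v'$ until their parameter is
$\theta_{J+2}$. This gives $2+4(2^J-2)=2^{J+2}-6$ \emph{spare} words.

For an integer $g$ to be chosen later, group $u'$ by $g$ and $v'$ by
$9g$. We obtain words $u$ and $v$ over alphabets of sizes $a=d^g$ and
$b=a^9$. Let $L\subseteq\Sigma^*$ be the set of words for which the first
$\ell$ spare words are empty and $(u,v)$ is solvent. By
Lemmas~\ref{lm:split} and~\ref{lm:pay}, $L$ is context-free and
\begin{equation}\label{eq:nuL}
\nu_s(L)=\frac{\theta_{J+2}^{\,\ell}}{1+\Psi/\hat p},
\qquad\hat p\sim ag\,\theta_{J+1},\qquad\hat q\sim9bg\,\theta_J .
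\end{equation}

\paragraph{The target.} Put $t=-\log\hat q$, so that $t\to\infty$ as
$s\to0^+$. Then
$$
\hat p\sim c_1e^{-t/2},\qquad\theta_{J+2}\sim c_2e^{-t/4},\qquad
1/s\sim c_3e^{2^Jt},
$$
where the positive constants $c_i$ are given by explicit algebraic
expressions in $g$ and $d^g$. For large $t$ define
$$
H(t)=\Gamma(1-\alpha)\,c_2^{-\ell}e^{\ell t/4}\,h(c_3e^{2^Jt}),\qquad
G(t)=\frac{c_1e^{-t/2}}{I\,H(t)},
$$
where
$$
I=\int_{-\infty}^\infty\frac{e^{-\beta y}}{1+e^{-y}}\,dy
=\frac{\pi}{\sin\pi\beta}.
$$
Locally uniformly in $y$, we have $H(t+y)/H(t)\to e^{-\delta y}$ and
$G(t+y)/G(t)\to e^{-\beta y}$. If $\alpha=0$, then $H\leqslant1$, and if
$\alpha>0$, then $H\to0$. In both cases $H(t+y)-H(t)\to0$ locally
uniformly. We shall choose $K$ so that
\begin{equation}\label{eq:target}
\Psi=I\,G(t)\,\big(1-H(t)+o(1)\big).
\end{equation}
Then $1+\Psi/\hat p\sim1/H(t)$, and (\ref{eq:nuL}) gives
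$\nu_s(L)\sim\Gamma(1-\alpha)h(1/s)$.

\paragraph{The claims.} Put $t_N=\sqrt N$. There is an algorithm which,
given $g$ and $N$, computes non-negative integers $i_N,j_N,n_N,k_N$ with
the following properties. For each fixed $g$ and $N\to\infty$, it takes
$(\log N)^{O(1)}$ steps, and
\begin{gather}
b^{-i_N-1}(1-1/b)^{j_N}=e^{-t_N+o(1)},\qquad j_N\leqslant\log N,
\label{eq:ij}\\
k_N\,a^{-2n_N-1}=\frac{G(t_N)}{2t_N}\big(1-H(t_N)+o(1)\big),\qquad
k_N=O(N),\label{eq:kn}\\
i_N\sim\frac{t_N}{9\log a},\qquad n_N\sim\frac{\beta t_N}{2\log a}.
\label{eq:sizes}
\end{gather}
For (\ref{eq:ij}), observe that $\log(1-1/b)/\log b$ is irrational, so the
multiples of $\log(1-1/b)$ are dense modulo $\log b$. It suffices to try
all $j\leqslant\log N$ and keep the best approximation.

For (\ref{eq:kn}), admissibility gives $-\eta_k/k\to\alpha$ and
$\log h(e^y)=\eta_k-\alpha(y-k)+o(1)$, where $k=\lfloor y\rfloor$. Hence
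$\log H(t_N)$ and $\log G(t_N)$ can be computed with error $o(1)$ in the
time allowed. Working with logarithms, choose $n_N$ so that
$Z_N=a^{2n_N+1}G(t_N)/(2t_N)$ lies between $N$ and $4a^2N$. Then take an
integer $k_N\geqslant0$ equal to $Z_N(1-H(t_N)+o(1))$. The estimates
(\ref{eq:sizes}) follow, since $\log G(t)\sim-\beta t$.

Over the alphabet $\Lambda=\{0,1,\diamond,\sigma,\tau\}$ form the words
$$
\xi_{g,N,k}=[g]\diamond[N]\diamond[k]\diamond
\sigma^{i_N}\tau^{j_N}0\cdots0,\qquad1\leqslant k\leqslant k_N,
$$
where $[\,\cdot\,]$ is binary notation and the final zeros bring the
length to $n_N$. For large $N$ there is room for this, by
(\ref{eq:sizes}) and $\beta/2\geqslant1/8>1/9$.

Consider the following machine. On input $\xi$, it checks the format,
reads $g,N,k$, and counts in binary the length of $\xi$ and its letters
$\sigma$ and $\tau$. It then runs our algorithm for at most $|\xi|$ steps.
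It accepts if the algorithm has finished, $1\leqslant k\leqslant k_N$ and
$\xi=\xi_{g,N,k}$. This machine works in linear time. For each $g$, it
accepts all the words $\xi_{g,N,k}$ with $N$ large, because
$n_N\asymp\sqrt N$.

The machine reads $g$ from its input, so the alphabet $\Delta$ supplied
by Lemma~\ref{lm:cert} does not depend on $g$. Now fix $g$ with
$d^g>|\Lambda\cup\Delta|$, and regard $\Lambda\cup\Delta$ as a subset of
$A\smallsetminus\{\$\}$. For a sufficiently large $N_0$, put
$$
K=\{\,\xi\,c(\xi)\mid\xi=\xi_{g,N,k},\ N\geqslant N_0,\
1\leqslant k\leqslant k_N\,\}.
$$
This set arises from the one in Lemma~\ref{lm:cert} by prescribing a
prefix and deleting finitely many words. Its complement is therefore
context-free.

\paragraph{The estimate.} There are $k_N$ claims of index $N$, each of
length $2n_N$. Write $y_N=t_N-t$. By (\ref{eq:ij}) and (\ref{eq:kn}),
$$
\frac{\Psi}{G(t)}=\sum_{N\geqslant N_0}\frac1{2t_N}\cdot
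\frac{G(t_N)}{G(t)}\cdot
\frac{(1-H(t_N)+o(1))\,(1-p)^{2n_N+1}}
{1+(1-q)^{i_N+j_N+1}e^{-y_N+o(1)}},
$$
where the terms $o(1)$ refer to $N\to\infty$. For each fixed $U$, the
powers of $1-p$ and $1-q$ tend to $1$ uniformly over $y_N\leqslant U$.
Indeed, their exponents are $O(t)$, whereas $p,q=O(e^{-t/2})$.

Potter's bound (Section~\ref{se:add}) gives
$G(t_N)/G(t)\leqslant Ce^{-\beta y_N+|y_N|/8}$. We bound the denominator
below by $1$ when $y_N>0$, and by a constant multiple of $e^{-y_N}$ when
$y_N\leqslant0$. Since $1/4\leqslant\beta\leqslant1/2$, the $N$-th term is
$O(e^{-|y_N|/8}/t_N)$. As $t_{N+1}-t_N\sim1/(2t_N)$, the terms with
$|y_N|>U$ contribute $O(e^{-U/8})$. The other terms form a Riemann sum,
and contribute
$$
(1-H(t))\int_{-U}^U\frac{e^{-\beta y}}{1+e^{-y}}\,dy+o(1).
$$
Letting $t\to\infty$ and then $U\to\infty$ proves (\ref{eq:target}).

Thus $\nu_s(L)\sim\Gamma(1-\alpha)h(1/s)$. Membership of a word in $L$
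depends only on the pair produced by the first splitting. Hence
$f_k(L)\sim h(k)$ by Lemma~\ref{lm:taub} below, and (\ref{eq:code})
finishes the proof. \qed

\subsection{Densities and exponents}

\paragraph{Proof of Corollary~\ref{cor:univ}.} For (a), put
$h(x)=\exp(-z\sin^2z)$ with $z=\log\log x$ for $x\geqslant e$, and
$h(x)=1$ for $x<e$. This function is admissible of index $0$, with lower
limit $0$ and upper limit $1$.

A context-free set is decidable, so $\mu_{1/n}(R)$ is a computable
sequence of reals. If $R$ is non-empty, then
$cs\leqslant\mu_s(R)\leqslant1$ for some $c>0$ and all small $s$. This
proves that the conditions in (b) and (c) are necessary.

Conversely, a limit computable constant in $(0,1]$ is an admissible
function of index $0$. To obtain $\eta_k$, run the approximating sequence
for $\log k$ steps and approximate the logarithm of the last positive
term produced. The empty set has density $0$. This proves (b).

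For (c), let $\alpha\in[0,1)$ be the limit of a computable sequence of
rationals $\alpha_l\in[0,1]$. By repeating terms, we may assume that
$\alpha_l$ is computed in time polynomial in $l$. The function given by
$$
\log h(e^y)=-\int_0^y\alpha_{\lfloor\log_2(1+x)\rfloor}\,dx
$$
is admissible of index $\alpha$, and Theorem~\ref{th:univ} applies. The
value $\alpha=1$ is attained by $R=\{1\}$. \qed

\section{Addendum: Regular variation and a Tauberian lemma}\label{se:add}

We use three standard facts from \cite[Chapter~1]{BGT}. Let $V$ be
positive, measurable and regularly varying of index $\kappa$, that is,
$V(\lambda x)/V(x)\to\lambda^\kappa$ for all $\lambda>0$.
\begin{itemize}
\item The convergence is locally uniform in $\lambda$.
\item (Potter.) For $\varepsilon>0$, and for $x$ and $\lambda x$ large,
$V(\lambda x)/V(x)\leqslant
2\max(\lambda^{\kappa+\varepsilon},\lambda^{\kappa-\varepsilon})$.
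\item (Karamata.) If $\kappa>0$ and $\omega_l\geqslant0$, then
$\sum\omega_l(1-\theta)^l\sim V(1/\theta)$ as $\theta\to0^+$ if and only
if $\sum_{l\leqslant x}\omega_l\sim V(x)/\Gamma(1+\kappa)$ as
$x\to\infty$.
\end{itemize}
In general, the measure of a set controls only the averages of its
frequencies. Splitting smooths the frequencies enough to recover them
individually.

\begin{lemma}\label{lm:taub}
Let $L\subseteq\Sigma^*$ be the set of words whose splitting lies in a
given set $E\subseteq\Sigma^*\times\Sigma^*$. Suppose that
$\nu_s(L)\sim\Gamma(1-\alpha)h(1/s)$, where $h$ is regularly varying of
index $-\alpha$ and $0\leqslant\alpha<1$. Then $f_k(L)\sim h(k)$.
\end{lemma}

\paragraph{Proof.} Let $\omega_l$ be $d^{-l}$ times the number of pairs
in $E$ of total length $l$, and put $W(x)=\sum_{l\leqslant x}\omega_l$.
By Lemma~\ref{lm:split}, $\nu_s(L)=\theta^2\sum\omega_l(1-\theta)^l$ and
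$\theta^2\sim2ds$. Karamata's theorem gives $W(x)\sim C_1x^2h(x^2)$ with
$C_1>0$. In particular, $W$ is regularly varying of index $2-2\alpha>0$.

The labels are uniform and independent of the steps. So, with
$n=\lfloor k/2\rfloor$, formula (\ref{eq:ballot}) gives
$$
f_k(L)=\frac d{n+1}\sum_l\omega_l\,(l+1)P(S_{n+1}=l+1).
$$
The walk is aperiodic, with variance $2/d$ per step. By the local limit
theorem, $(l+1)P(S_{n+1}=l+1)=\psi(l/\sqrt n)+o(1)$ uniformly for
$l=O(\sqrt n)$, where $\psi(x)=x\sqrt{d/4\pi}\,e^{-dx^2/4}$.

For all $l$, the same quantity is $O(e^{-cl^2/n})$ for some $c>0$. Indeed,
one of the two halves of the walk must move by at least $l/2$. Apply
Hoeffding's inequality to that half, and the bound $O(n^{-1/2})$ on point
probabilities to the other.

On bounded intervals, the masses $\omega_l/W(\sqrt n)$ placed at the
points $l/\sqrt n$ converge weakly to the measure
$(2-2\alpha)x^{1-2\alpha}dx$. Potter's bound and the Gaussian estimate
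control the tails. Therefore
$$
f_k(L)\sim\frac dn\,W(\sqrt n)\,(2-2\alpha)
\int_0^\infty\psi(x)\,x^{1-2\alpha}\,dx\sim C_2h(k)
$$
for some $C_2>0$. Summing over $k$ and applying Karamata's theorem once
more gives $\nu_s(L)\sim C_2\Gamma(1-\alpha)h(1/s)$. Hence $C_2=1$. \qed

\end{document}
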